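\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
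\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The rational HK-conjecture: a direct proof]{The rational HK-conjecture for transformation groupoids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deeley and Willett that the revised
rational HK-conjecture holds for transformation groupoids. The proof needs
neither Raven's Chern character nor the bivariant homology of Baum and
Schneider. Its main tools are a functorial chain complex for complexified
$K$-theory and the Meyer--Nest description of the Baum--Connes assembly map.
It also removes the assumption that the space is finite dimensional.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Matui's HK-conjecture \cite{Matui} compares the $K$-theory of the $C^*$-algebra
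of an ample groupoid with the homology of that groupoid in the sense of Crainic
and Moerdijk \cite{CM}. It fails integrally for some principal groupoids
\cite{Deeley}, and it can fail rationally when there is torsion in the isotropy
\cite{Scarparo}. Deeley and Willett \cite{DW} proposed a rational version that
accounts for torsion by blowing up the groupoid, following Baum and Connes
\cite{BC}, and they proved this version for transformation groupoids.

Their proof has two substantial parts. The first is the bivariant Chern
character from Raven's thesis \cite{Raven}, which rests on a model of
equivariant $KK$-theory by geometric cycles. The second is a long computation in
derived categories, refining work of Baum and Schneider \cite{BS,Schneider},
that identifies the target of this character with group hyperhomology. More
recently, Proietti and Yamashita \cite{PY} proved the rational conjecture for
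ample groupoids with torsion-free isotropy that satisfy the rational
Baum--Connes conjecture, using an $\infty$-categorical enhancement of
$KK$-theory. They also announce an extension to non-ample groupoids. Their
theorem reaches well beyond group actions, but does not cover torsion
stabilizers or spaces of positive dimension.

The goal of this paper is a short proof of the full theorem of Deeley and
Willett. The idea is to construct a map \emph{from} homology \emph{to}
$K$-theory, and to do so for all coefficient algebras at once. Such a map is easy
to write down, and to see that it is the Baum--Connes assembly map one only has
to look at finite groups.

\subsection*{Detailed statements}

Let $G$ be a countable discrete group, with set of torsion elements $G_{tor}$,
and let $X$ be a locally compact Hausdorff $G$-space. The \emph{blow-up} of $X$
is
$$
\widehat X:=\{(x,g)\in X\times G_{tor}\mid gx=x\},\qquad t(x,g):=(tx,tgt^{-1}).
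$$
We write $\Ktop_*(G,A):=RKK^G_*(C_0(\underline{E}G),A)$ for the domain of the
Baum--Connes assembly map $\mu_A:\Ktop_*(G,A)\to K_*(A\rtimes_rG)$ of
\cite{BCH}. As in \cite{DW}, the subscript $**$ means that homology groups are
summed according to the parity of their degree.

\begin{theorem}\label{intro thm}
Assume that $X$ is second countable, and let
$0\to\C_{\widehat X}\to I^0\to I^1\to\cdots$ be a resolution of the constant
sheaf by $c$-soft $G$-sheaves of complex vector spaces. Then there is a
canonical isomorphism
$$
\Ktop_*(G,C_0(X))\otimes\C\cong H_{**}\big(G,\Gamma_c(\widehat X,I^{-\bullet})\big).
$$
\end{theorem}

For finite dimensional $X$ and a resolution of finite length, this is
\cite[Theorem 3.1]{DW}. The possibility of dropping those assumptions is raised
in a footnote to \cite[Remark 2.18]{DW}. The revised rational HK-conjecture for
transformation groupoids \cite[Theorem 0.2]{DW} is an immediate consequence: see
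Corollary \ref{main cor}.

\subsection*{Outline of the proof}

Suppose first that $G$ is torsion-free. Inverting the Bott map on the singular
chains of the stable unitary group of a $C^*$-algebra $A$ gives a chain complex
$L(A)$ with homology $K_*(A)\otimes\C$. This is an honest functor, so an action
of $G$ on $A$ makes $L(A)$ a complex of $G$-modules. The action becomes inner in
the crossed product, and a $2\times2$ matrix trick then gives a map
$$
\alpha_A:H_*(G,L(A))\to K_*(A\rtimes_rG)\otimes\C .
$$
Its domain vanishes when $K_*(A)$ does, and it is an isomorphism on induced
algebras. By the work of Meyer and Nest \cite{MN}, it is therefore the
complexified Baum--Connes assembly map. If now $A=C_0(X)$, then sheafifying $L$
over $X$ gives a complex with the same stalk homology as the constant complex
$L(\C)$. This is what brings in sheaf cohomology.

When $G$ has torsion, we replace $L(A)$ by a sum over $g\in G_{tor}$ of one
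eigenspace for the dual action on $L(A\rtimes\gen g)$. The same argument
applies, and for $A=C_0(X)$ the summand at $g$ sees only the fixed point set
$X^g$.

Many of the individual ideas are borrowed. Obtaining the isomorphism by
rationalizing a $K$-theory spectrum, in combination with the Meyer--Nest picture,
is also the strategy of \cite{PY}, which is the closest earlier work in method.
Assembly maps of homotopy-theoretic type go back to Loday and to Davis and
L\"uck \cite{DL}. Our way of recognizing one as the Baum--Connes map is that of
\cite[Section 5]{MN}, which was also used by Kranz \cite{Kranz}. The computation
for finite groups is a form of Artin induction; compare \cite{AS} and the use of
Mackey functors in L\"uck's Chern character \cite{Luck}. The passage to fixed
points is Segal's localization theorem \cite{Segal}. The matrix trick is due to
Connes, and our use of the Godement resolution follows Thomason's
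hypercohomology \cite{Thomason}. Our contribution is to combine these ideas so
that every map is a strictly equivariant chain map. No questions of homotopy
coherence then arise.

Beyond textbook $K$-theory, topology and sheaf theory, we quote two general
theorems about $KK^G$, Theorems \ref{univ} and \ref{mn} below. Neither involves
a Chern character or groupoid homology.

\subsection*{Structure of the paper}

Section \ref{prelim} fixes conventions and states the results that we quote. In
Section \ref{ass sec} we define $\alpha$, identify it with the Baum--Connes map,
and compute its domain for commutative algebras. The main results are deduced in
Section \ref{main sec}. The construction of $L$ is standard, and only two of its
properties are used, so we leave it to Appendix \ref{app}.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a countable discrete group, and
$K_*(A)_\C:=K_*(A)\otimes\C$. A \emph{complex} is a possibly unbounded chain
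complex of complex vector spaces. Shifts are given by $M[k]_n:=M_{n-k}$, and a
cochain complex $M^\bullet$ is viewed as the chain complex $M^{-\bullet}$.

Let $P\to\C$ be the bar resolution of the trivial right $\C G$-module. The
\emph{hyperhomology} of a complex $M$ of $\C G$-modules is
$$
H_*(G,M):=H_*(P\otimes_{\C G}M),
$$
formed with the direct sum total complex. For bounded below $M$ this agrees with
the definition in \cite{DW}. Hyperhomology commutes with direct sums and takes
short exact sequences to long exact sequences. It takes quasi-isomorphisms to
isomorphisms, as one sees by filtering $P$ by degree. There is a natural map
$H_*(M)\to H_*(G,M)$, and we will use two facts about it.
\begin{enumerate}
\item[(H1)] If $G$ acts trivially on $M$, then $P\to\C$ induces a left inverse
$H_*(G,M)\to H_*(M)$.
\item[(H2)] If $H\leq G$ is finite and $M=\C G\otimes_{\C H}M'$, then the
composite $H_*(M')\to H_*(M)\to H_*(G,M)$ induces an isomorphism from the
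coinvariants $H_*(M')_H$ onto $H_*(G,M)$.
\end{enumerate}
The second is Shapiro's lemma: $P\otimes_{\C G}M=P\otimes_{\C H}M'$, and
$P\to\C$ is a homotopy equivalence over the semisimple ring $\C H$.

Our reference for sheaves is \cite[Chapter II]{Bredon}. We write
$\cJ^\bullet(\cF)$ for the Godement resolution of a sheaf $\cF$ on a space $Z$,
and $\cJ_Z^\bullet:=\cJ^\bullet(\C_Z)$. This resolution consists of flabby
sheaves, and each functor $\Gamma(Z,\cJ^q(\cdot))$ is exact. A map $f:Z\to Z'$
together with a morphism $f^*\cF'\to\cF$ functorially induces a map
$\Gamma(Z',\cJ^\bullet(\cF'))\to\Gamma(Z,\cJ^\bullet(\cF))$. Suppose that $Z$ is
a locally compact Hausdorff $G$-space and $I^\bullet$ is a resolution of $\C_Z$
by $c$-soft $G$-sheaves. Then
\begin{equation}\label{indep}
\Gamma_c(Z,I^\bullet)\to\Gamma_c(Z,\mathrm{Tot}\,\cJ^\bullet(I^\bullet))
\leftarrow\Gamma_c(Z,\cJ_Z^\bullet)
\end{equation}
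are equivariant quasi-isomorphisms, since they come from quasi-isomorphisms
between cochain complexes of $c$-soft sheaves in non-negative degrees.

We next recall the formal properties of $K$-theory for an action of a finite
group $H$ on a $C^*$-algebra $B$; compare \cite{DellAmbrogio}. For each subgroup
$C\leq H$, tensoring with representations makes $K_*(B\rtimes C)_\C$ a module
over $R(C)\otimes\C$, which we identify with the ring of class functions on $C$.
The inclusion $B\rtimes C\subseteq B\rtimes H$ induces a map $\ind_C^H$. There
are also restriction maps $\res^H_C$ and conjugation maps $y\mapsto ty$ for
$t\in H$, both of which respect the module structures. For class functions $f$
on $C$ and $f'$ on $H$, and for $C'\leq H$, we have
\begin{gather}
\ind_C^H(f\cdot\res_C^Hx)=\ind_C^H(f)\cdot x,\qquad
f'\cdot\ind_C^Hy=\ind_C^H(f'|_C\cdot y),\label{frob}\\
\res^H_{C'}\ind_C^Hy=\sum_{t\in C'\backslash H/C}
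\ind_{C'\cap tCt^{-1}}^{C'}\res^{tCt^{-1}}_{C'\cap tCt^{-1}}(ty).\label{mackey}
\end{gather}
Finally, a one-dimensional character $\chi$ of $C$ acts on $K_*(B\rtimes C)$ as
the dual automorphism $\widehat\chi(bu_c):=\overline{\chi(c)}\,bu_c$ does. For
$K_0$ and unital $B$, all of this comes from the usual isomorphisms of
representation theory, applied to finitely generated projective left modules.
The general case follows by unitization and suspension.

For $H\leq G$ finite and an $H$-$C^*$-algebra $B$, the induced algebra
$\Ind_H^GB$ is the $c_0$-sum of the translates $tB$, $tH\in G/H$. The algebra
$B\rtimes H$ is a full corner in $(\Ind_H^GB)\rtimes_rG$, so the inclusion
induces an isomorphism
\begin{equation}\label{green}
K_*(B\rtimes H)\cong K_*\big((\Ind_H^GB)\rtimes_rG\big).
\end{equation}

Here are the two theorems that we quote. The objects of the Kasparov category
$KK^G$ are the separable $G$-$C^*$-algebras.

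\begin{theorem}[{Thomsen \cite{Thomsen}, Meyer \cite{Meyer}}]\label{univ}
Let $F$ be a functor from separable $G$-$C^*$-algebras to an additive category.
Assume that $F$ is invariant under equivariant homotopy, is exact on
equivariantly split extensions, and is stable, meaning that it inverts
$A\otimes\cK(\mathcal H)\to A\otimes\cK(\mathcal H')$ for all non-zero separable
$G$-Hilbert spaces $\mathcal H\subseteq\mathcal H'$. Then $F$ factors uniquely
through $KK^G$.
\end{theorem}

The category $KK^G$ is triangulated, its exact triangles being the diagrams
isomorphic to mapping cone triangles of equivariant $*$-homomorphisms
\cite[Section 2]{MN}. Let $\gen{\mathcal{CI}}$ be the smallest full triangulated
subcategory that is closed under isomorphism and countable direct sums and
contains all the algebras $\Ind_H^GB$ with $H$ finite.

\begin{theorem}[{Meyer--Nest \cite[Sections 4 and 5]{MN}}]\label{mn}
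For each $A$ in $KK^G$ there is a morphism
$\mathsf D_A\in KK^G(\widetilde A,A)$, functorial in $A$, such that
$\widetilde A$ is in $\gen{\mathcal{CI}}$ and the mapping cone of $\mathsf D_A$
is $KK^H$-equivalent to zero for every finite $H\leq G$. There is a natural
isomorphism $\Ktop_*(G,A)\cong K_*(\widetilde A\rtimes_rG)$ that identifies
$\mu_A$ with the map induced by $\mathsf D_A$.
\end{theorem}

\section{An assembly map and a Chern character for chain complexes}\label{ass sec}

\subsection{The assembly map}

The following is proved in Appendix \ref{app}. It amounts to taking the chains
on the $K$-theory spectrum.

\begin{proposition}\label{L prop}
There is a functor $L$ from $C^*$-algebras to complexes, with $L(0)=0$, such
that:
\begin{enumerate}[(i)]
\item there are natural isomorphisms $H_n(L(A))\cong K_n(A)_\C$ for $n\in\Z$;
\item for each ideal $J$ of $A$, the map $L(J)\to L(A)$ is injective and the map
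$L(A)/L(J)\to L(A/J)$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

Let $g$ be an element of finite order, and let $C=\gen g$ act on $A$. The dual
group $\widehat C$ acts on $L(A\rtimes C)$, so
$$
e_g:=\frac1{|C|}\sum_{\chi\in\widehat C}\overline{\chi(g)}\,L(\widehat\chi)
$$
is an idempotent chain map. Write $L_g(A)$ for its image. On homology, $e_g$ is
multiplication by $|C|^{-1}\sum_\chi\overline{\chi(g)}\chi$, which is the
characteristic function $\delta_g$ of $\{g\}\subseteq C$. Hence
\begin{equation}\label{Lg hom}
H_*(L_g(A))=\delta_g\cdot K_*(A\rtimes\gen g)_\C .
\end{equation}

\begin{definition}
For a $G$-$C^*$-algebra $A$, set
$$
\Lambda^G(A):=\bigoplus_{g\in G_{tor}}L_g(A),\qquad h_*(A):=H_*(G,\Lambda^G(A)).
$$
Here $t\in G$ acts through the isomorphisms
$\Ad u_t:A\rtimes\gen g\to A\rtimes\gen{tgt^{-1}}$, which intertwine $e_g$ and
$e_{tgt^{-1}}$.
\end{definition}

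Now let $E:=A\rtimes_rG$ with the inner action $\Ad u_t$, and let $E_0$ be the
same algebra with the trivial action. Give $M_2(E)$ the action
$\Ad\diag(u_t,1)$. The upper left corner inclusion $E\to M_2(E)$ and the lower
right corner inclusion $E_0\to M_2(E)$ are both equivariant, and they induce the
same isomorphism on $K$-theory. Together with the inclusions
$A\rtimes\gen g\subseteq E$, they give natural equivariant chain maps
\begin{equation}\label{zigzag}
\Lambda^G(A)\to L(E)\to L(M_2(E))\xleftarrow{\ \simeq\ }L(E_0),
\end{equation}
where $\simeq$ marks a quasi-isomorphism.

\begin{definition}
The map $\alpha_A:h_*(A)\to K_*(A\rtimes_rG)_\C$ is obtained by applying
$H_*(G,\cdot)$ to line \eqref{zigzag}, inverting the last arrow, and composing
with the map $H_*(G,L(E_0))\to H_*(L(E_0))$ of (H1).
\end{definition}

As the two corner inclusions agree on $K$-theory, the composite
\begin{equation}\label{edge}
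H_*(L_g(A))\to h_*(A)\xrightarrow{\ \alpha_A\ }K_*(A\rtimes_rG)_\C
\end{equation}
is the map induced by the inclusion $A\rtimes\gen g\subseteq A\rtimes_rG$.

\subsection{Identification with the Baum--Connes map}

We begin with two lemmas about finite groups.

\begin{lemma}\label{vanish}
If the $\gen g$-algebra $A$ is induced from a proper subgroup $D$ of $\gen g$,
then $L_g(A)$ is acyclic.
\end{lemma}

\begin{proof}
The isomorphism in line \eqref{green} factors through
$\ind_D^{\gen g}:K_*(A\rtimes D)\to K_*(A\rtimes\gen g)$, so this map is onto.
As $g\notin D$, we have $\delta_g|_D=0$. By line \eqref{frob}, $\delta_g$
therefore annihilates $K_*(A\rtimes\gen g)_\C$.
\end{proof}

\begin{lemma}\label{artin}
Let a finite group $H$ act on a $C^*$-algebra $B$. Then the maps
$\ind_{\gen h}^H$ define an isomorphism
$$
\sigma:\Big(\bigoplus_{h\in H}\delta_h\cdot K_*(B\rtimes\gen h)_\C\Big)_H
\to K_*(B\rtimes H)_\C .
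$$
\end{lemma}

\begin{proof}
The map $\sigma$ is well defined because inner automorphisms act trivially on
$K$-theory. We claim that its inverse is
$$
\rho(x):=\sum_{h\in H}\frac{|\gen h|}{|H|}\,\delta_h\cdot\res^H_{\gen h}x .
$$
The class function $|\gen h|\ind_{\gen h}^H\delta_h$ takes $k\in H$ to the
number of $t\in H$ with $t^{-1}kt=h$. Summing over $h$ gives the constant $|H|$,
so $\sigma\rho(x)=x$ by line \eqref{frob}.

Conversely, let $y=\delta_ky$ belong to the summand indexed by $k$, and expand
$\delta_h\cdot\res^H_{\gen h}\ind_{\gen k}^Hy$ by line \eqref{mackey}. With
$D:=\gen h\cap\gen{tkt^{-1}}$, line \eqref{frob} shows that the term indexed by
$t$ is
$$
\ind_D^{\gen h}\big(\delta_h|_D\cdot\delta_{tkt^{-1}}|_D\cdot
\res_D^{\gen{tkt^{-1}}}(ty)\big).
$$
This is zero unless $h=tkt^{-1}$. In that case the double coset is $t\gen k$ and
the term is $ty$. Hence
$\rho\sigma(y)=\frac{|\gen k|}{|H|}\sum_{t\in H/\gen k}ty$, which equals $y$ in
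the coinvariants.
\end{proof}

\begin{lemma}\label{induced}
If $A=\Ind_H^GB$ with $H$ finite, then $\alpha_A$ is an isomorphism.
\end{lemma}

\begin{proof}
The inclusion of $B$ in $A$ induces an equivariant chain map
$$
\C G\otimes_{\C H}\Lambda^H(B)\to\Lambda^G(A).
$$
Its component at $g\in G_{tor}$ is the map $\bigoplus L_g(tB)\to L_g(A)$, where
the sum is over the cosets $tH$ fixed by $g$. As a $\gen g$-algebra, $A$ is a
$c_0$-sum indexed by the $\gen g$-orbits in $G/H$. An orbit with more than one
point contributes an algebra induced from a proper subgroup of $\gen g$. So the
displayed map is a quasi-isomorphism, by Lemma \ref{vanish} and additivity of
$K$-theory.

Now (H2) identifies $h_*(A)$ with the domain of $\sigma$ in Lemma \ref{artin}.
By line \eqref{edge}, $\alpha_A$ becomes $\sigma$ followed by the isomorphism in
line \eqref{green}.
\end{proof}

\begin{theorem}\label{coeff thm}
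For separable $G$-$C^*$-algebras $A$, there is a natural isomorphism
$$
\Ktop_*(G,A)\otimes\C\cong H_*(G,\Lambda^G(A))
$$
that identifies $\mu_A\otimes\C$ with $\alpha_A$.
\end{theorem}

\begin{proof}
Each functor $K_*(\cdot\rtimes\gen g)$ is stable and split exact, inverts the
inclusion $A\to C([0,1],A)$ of the constants, and commutes with countable direct
sums. By line \eqref{Lg hom}, and because hyperhomology inverts
quasi-isomorphisms, $h_*$ has the same four properties. So does
$K_*(\cdot\rtimes_rG)_\C$. Apply Theorem \ref{univ} to the functor
$A\mapsto\alpha_A$, with values in the additive category of maps of graded vector
spaces. This shows that $h_*$ is a functor on $KK^G$, and that $\alpha$ is
natural for morphisms in $KK^G$.

For an equivariant $*$-homomorphism $\phi:A\to A'$, consider the extension
$$
0\to\mathrm{cone}(\phi)\to\mathrm{cyl}(\phi)\to A'\to0,
$$
in which the mapping cylinder is equivariantly homotopy equivalent to $A$. It
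stays exact on taking reduced crossed products, as these commute with cones and
cylinders. Proposition \ref{L prop}(ii) then gives compatible long exact
sequences for all the functors in line \eqref{zigzag}. Thus every exact triangle
$\Sigma A'\to A''\to A\to A'$ in $KK^G$ gives a long exact sequence
$$
\cdots\to h_n(A'')\to h_n(A)\to h_n(A')\to h_{n-1}(A'')\to\cdots,
$$
which $\alpha$ maps to a long exact sequence for $K_*(\cdot\rtimes_rG)_\C$.

By the five lemma, the algebras on which $\alpha$ is an isomorphism form a
triangulated subcategory. It is closed under countable direct sums, so it
contains $\gen{\mathcal{CI}}$ by Lemma \ref{induced}. On the other hand, let
$A''$ be the mapping cone of the morphism $\mathsf D_A$ from Theorem \ref{mn}.
Then $\Lambda^G(A'')$ is acyclic by line \eqref{Lg hom}, so $h_*(\mathsf D_A)$
is an isomorphism. We obtain natural isomorphisms
$$
\Ktop_*(G,A)\otimes\C\cong K_*(\widetilde A\rtimes_rG)_\C
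\xleftarrow{\ \alpha_{\widetilde A}\ }h_*(\widetilde A)
\xrightarrow{\ h_*(\mathsf D_A)\ }h_*(A).
$$
Naturality of $\alpha$ with respect to $\mathsf D_A$ gives the last assertion.
\end{proof}

\subsection{Commutative coefficients}

It remains to compute $\Lambda^G(C_0(X))$. The first step is Segal's
localization theorem, whose short proof we include.

\begin{proposition}\label{loc}
For any locally compact Hausdorff $G$-space $X$, there is a natural equivariant
quasi-isomorphism $\Lambda^G(C_0(X))\to L(C_0(\widehat X))$.
\end{proposition}

\begin{proof}
For $g\in G_{tor}$ and $C=\gen g$, consider the $*$-homomorphism
$$
\pi_g:C_0(X)\rtimes C\to C_0(X^g),\qquad
\sum_{c\in C}f_cu_c\mapsto\sum_{c\in C}f_c|_{X^g}.
$$
As $C_0(\widehat X)$ is the $c_0$-sum of the algebras $C_0(X^g)$, the maps
$L(\pi_g)$ add up to a chain map $\Lambda^G(C_0(X))\to L(C_0(\widehat X))$. It
is equivariant because $\pi_{tgt^{-1}}\circ\Ad u_t=t\circ\pi_g$. We must show
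that each map $L_g(C_0(X))\to L(C_0(X^g))$ is a quasi-isomorphism.

Every point of $X\setminus X^g$ has a $C$-invariant open neighbourhood of the
form $C\times_DV$, where $D\neq C$ is its stabilizer. An invariant locally closed
subset $Y$ of such a neighbourhood has the same form, so $L_g(C_0(Y))$ is acyclic
by Lemma \ref{vanish}. By induction and Proposition \ref{L prop}(ii), the same
holds when $Y$ is a finite union of such neighbourhoods. By continuity of
$K$-theory, it holds for $Y=X\setminus X^g$. Hence
$L_g(C_0(X))\to L_g(C_0(X^g))$ is a quasi-isomorphism.

Finally, $C$ acts trivially on $X^g$, so
$K_*(C_0(X^g)\rtimes C)=K_*(C_0(X^g))\otimes R(C)$. The homology of
$L_g(C_0(X^g))$ is therefore $K_*(C_0(X^g))_\C\otimes\delta_g$. Sending each
$u_c$ to $1$ picks out the multiplicity of the trivial representation, and so
induces the isomorphism $x\otimes\delta_g\mapsto|C|^{-1}x$.
\end{proof}

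The second step is a version of the ordinary Chern character for chain
complexes. It is equivariant simply because it is functorial.

\begin{proposition}\label{chern}
Let $Z$ be a locally compact Hausdorff $G$-space. Then $L(C_0(Z))$ is connected
to $\bigoplus_{j\in\Z}\Gamma_c(Z,\cJ_Z^{-\bullet})[2j]$ by a chain of
equivariant quasi-isomorphisms. The resulting isomorphism on hyperhomology is
canonical.
\end{proposition}

\begin{proof}
\textbf{Step 1: three functors on compact spaces.} For a complex of sheaves
$\cF$ on a compact Hausdorff space $N$, let $T(N,\cF)$ be the product total
complex
$$
T(N,\cF)_n:=\prod_{q\geq0}\Gamma(N,\cJ^q(\cF_{n+q})).
$$
If $\cF$ is acyclic, then so is $\Gamma(N,\cJ^q(\cF))$ for each $q$. It follows
that $T(N,\cF)$ is acyclic: given a cycle, one constructs a primitive one
component at a time, for $q=0,1,2,\dots$. Passing to cones, we see that
$T(N,\cdot)$ preserves quasi-isomorphisms.

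Let $\cL_N$ be the degreewise sheafification of $U\mapsto L(C_b(U))$. As $U$
shrinks to a point $x$, evaluation at $x$ identifies the $C^*$-inductive limit
of the algebras $C_b(U)$ with $\C$. By continuity of $K$-theory, the inclusion of
the constants therefore gives a quasi-isomorphism from $L(\C)$ to each stalk of
$\cL_N$.

Let $W:=\bigoplus_{j\in\Z}\C[2j]$. Choose a cycle in each even degree of $L(\C)$
that represents $[1]\in K_0(\C)$. This defines a quasi-isomorphism $W\to L(\C)$,
hence a quasi-isomorphism $W_N\to\cL_N$ from the constant complex of sheaves,
and hence a natural quasi-isomorphism
\begin{equation}\label{prod}
\prod_{j\in\Z}\Gamma(N,\cJ_N^{-\bullet})[2j]=T(N,W_N)\to T(N,\cL_N).
\end{equation}
We now have three contravariant functors of $N$, namely
$$
F_1(N):=L(C(N)),\quad F_2(N):=T(N,\cL_N),\quad
F_3(N):=\bigoplus_{j\in\Z}\Gamma(N,\cJ_N^{-\bullet})[2j].
$$
There are natural maps $F_1\to F_2\leftarrow F_3$. The first comes from
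$L(C(N))\to\Gamma(N,\cL_N)$ and the augmentation of the Godement resolution, and
the second is the restriction of the map in line \eqref{prod}.

\textbf{Step 2: finite complexes.} We claim that both maps are
quasi-isomorphisms if $N$ is homotopy equivalent to a finite CW complex. For
$F_3\to F_2$, this follows from line \eqref{prod}, because only finitely many of
the groups $H^q(N;\C)$ are non-zero.

For $F_1\to F_2$, let $N'\subseteq N$ be closed. In degree $n+1$, the cone of
$F_i(N)\to F_i(N')$ has homology
$$
K_n(C_0(N\setminus N'))_\C\quad\text{if }i=1,\qquad
\prod_{j\in\Z}H^{2j-n}(N,N';\C)\quad\text{if }i=2,
$$
by Proposition \ref{L prop} and line \eqref{prod} respectively. Both are
homotopy invariant and satisfy excision. Thus $F_1\to F_2$ induces a map of
generalized cohomology theories; it commutes with the boundary maps because it
comes from a natural chain map. When $N$ is a point, it is the identity of
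$L(\C)$. Induction over cells and the five lemma show that it is an isomorphism
on finite CW complexes, and the claim follows by homotopy invariance.

\textbf{Step 3: equivariant approximation.} Let $\Phi:=C_0(Z,[0,1])$, and let
$G$ act on the cube $Q:=[0,1]^\Phi$ by permuting coordinates. The map
$z\mapsto(f(z))_{f\in\Phi}$ embeds the one-point compactification $Z^+$
equivariantly in $Q$, with $\infty$ going to $0$. Call a subset of $Q$ a
\emph{box} if it is a product of closed intervals, all but finitely many of which
are $[0,1]$. Let $\cN$ be the set of finite unions of boxes that contain $Z^+$.

The set $\cN$ is $G$-invariant and closed under finite intersections. Its
members intersect in $Z^+$, because $Z^+$ is closed and the complement of a basic
open set is a finite union of boxes. Each $N\in\cN$ is the product of a finite
polyhedron and a cube, so Step 2 applies to it.

For closed $N\subseteq Q$ containing $0$, let $\widetilde F_i(N)$ be the kernel
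of $F_i(N)\to F_i(\{0\})$. This is a natural direct summand of $F_i(N)$, since
$N$ retracts onto $\{0\}$. Taking direct limits over $N\in\cN$ gives chain maps
$$
\widetilde F_1(Z^+)\leftarrow\varinjlim\widetilde F_1(N)\to
\varinjlim\widetilde F_2(N)\leftarrow\varinjlim\widetilde F_3(N)\to
\widetilde F_3(Z^+).
$$
They are equivariant, where $t\in G$ acts on the limits through the maps
$\widetilde F_i(N)\to\widetilde F_i(tN)$ induced by $t^{-1}:tN\to N$. The two
inner maps are quasi-isomorphisms by Step 2. The two outer ones are
quasi-isomorphisms because $K$-theory and sheaf cohomology are continuous for
directed intersections of compact sets.

Lastly, extension by zero gives equivariant chain maps
$$
L(C_0(Z))\to\widetilde F_1(Z^+),\qquad
\bigoplus_{j\in\Z}\Gamma_c(Z,\cJ_Z^{-\bullet})[2j]\to\widetilde F_3(Z^+).
$$
These are quasi-isomorphisms by the split exact sequences of the pair
$(Z^+,\infty)$ in $K$-theory and in sheaf cohomology. This completes the chain.

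The only choice we made was the map $W\to L(\C)$. Any two choices are chain
homotopic, so the corresponding maps $F_3\to F_2$ are naturally chain homotopic,
and they give the same map on hyperhomology.
\end{proof}

\section{Main results}\label{main sec}

We can now prove Theorem \ref{intro thm}.

\begin{theorem}\label{main}
Let $G$ be a countable discrete group and let $X$ be a second countable, locally
compact, Hausdorff $G$-space. Let $I^\bullet$ be a resolution of
$\C_{\widehat X}$ by $c$-soft $G$-sheaves of complex vector spaces. Then for
$n\in\{0,1\}$ there is a canonical isomorphism
$$
RKK^G_n(C_0(\underline{E}G),C_0(X))\otimes\C\cong
\bigoplus_{j\in\Z}H_{n-2j}\big(G,\Gamma_c(\widehat X,I^{-\bullet})\big).
$$
\end{theorem}

\begin{proof}
Theorem \ref{coeff thm} identifies the left hand side with
$H_n(G,\Lambda^G(C_0(X)))$, and Proposition \ref{loc} identifies this with
$H_n(G,L(C_0(\widehat X)))$. By Proposition \ref{chern} for $Z=\widehat X$ and
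line \eqref{indep}, the latter is
$H_n\big(G,\bigoplus_j\Gamma_c(\widehat X,I^{-\bullet})[2j]\big)$. Hyperhomology
commutes with direct sums and shifts, so this is the right hand side.
\end{proof}

The blow-up of the groupoid $\cG=G\ltimes X$ in the sense of \cite{DW} is
$\widehat\cG=G\ltimes\widehat X$. The Baum--Connes conjecture for $\cG$ is the
same as that for $G$ with coefficients in $C_0(X)$ \cite{CEO}, and its rational
version says that $\mu_{C_0(X)}\otimes\Q$ is an isomorphism.

\begin{corollary}\label{main cor}
In the situation of Theorem \ref{main}, suppose that $\cG=G\ltimes X$ satisfies
the rational Baum--Connes conjecture. Then
$$
K_*(C^*_r(\cG))\otimes\C\cong
H_{**}\big(G,\Gamma_c(\widehat X,I^{-\bullet})\big).
$$
If $\widehat X$ has finite $c$-$\C$-cohomological dimension, the right hand side
is the Crainic--Moerdijk homology $H_{**}(\widehat\cG;\C_{\widehat X})$, so the
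revised rational HK-conjecture holds for $\cG$. If $X$ is totally disconnected
and all stabilizers are torsion-free, then
$K_*(C^*_r(\cG))\otimes\Q\cong H_{**}(\cG)\otimes\Q$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}, as
$C^*_r(\cG)=C_0(X)\rtimes_rG$.

Under the dimension assumption we may take $I^\bullet$ of finite length. Then
$H_*(\widehat\cG;\C_{\widehat X})$ is defined in \cite[3.1--3.4]{CM} by the
double complex of compactly supported sections of the pullbacks of the sheaves
$I^q$ to the spaces of composable $p$-tuples in $\widehat\cG$. These spaces are
$G^p\times\widehat X$, so that double complex is
$P\otimes_{\C G}\Gamma_c(\widehat X,I^{-\bullet})$.

In the last case, $\widehat X=X$ and $\C_X$ is itself $c$-soft, so the right hand
side is $H_{**}(\cG)\otimes\C$. Rational vector spaces with isomorphic
complexifications have the same dimension, and so are isomorphic.
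\end{proof}

\begin{example}
If $X$ is a point, then $\widehat X=G_{tor}$ is discrete. By Shapiro's lemma,
Theorem \ref{main} reduces to the familiar formula
$\Ktop_*(G,\C)\otimes\C\cong\bigoplus_{[g]}H_{**}(Z(g),\C)$ of \cite{BC,BCH}.
The sum is over the conjugacy classes of torsion elements, and $Z(g)$ is the
centralizer of $g$.
\end{example}

\begin{remark}
Second countability is also needed in \cite{DW}, where it is part of the
definition of the $RKK$-group. It can be dropped if one defines $\Ktop_*(G,A)$
for non-separable $A$ as the direct limit over separable invariant subalgebras.
Indeed, $h_*$ commutes with this limit by line \eqref{Lg hom}, and Propositions
\ref{loc} and \ref{chern} make no countability assumption on the space.
\end{remark}

\begin{remark}
We have not compared our isomorphism with the one that comes from Raven's
character. Our argument also bypasses, and does not reprove, the comparison of
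Baum--Schneider homology with hyperhomology over Pr\"ufer domains in
\cite[Proposition 2.16]{DW}.
\end{remark}

\appendix

\section{A chain complex for $K$-theory}\label{app}

This appendix proves Proposition \ref{L prop}. The topological input is the
following consequence of Serre's finiteness theorem \cite{Serre}. If $Y_k$ are
well-pointed spaces with pointed maps $Y_k\wedge S^2\to Y_{k+1}$, then for every
$m\in\Z$ the Hurewicz maps give an isomorphism
\begin{equation}\label{serre}
\varinjlim_k\pi_{m+2k}(Y_k)\otimes\C\cong
\varinjlim_k\widetilde H_{m+2k}(Y_k;\C).
\end{equation}
Indeed, the left hand side does not change if homotopy groups are replaced by
stable homotopy groups, and rational stable homotopy is rational homology.

\begin{proof}[Proof of Proposition \ref{L prop}]
Let $\bU(A)$ be the group of unitaries in $1+A\otimes\cK$, with the norm
topology and base point $1$. It is a Banach--Lie group, and so is well-pointed.
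We use two standard facts (see \cite{Blackadar}). First,
$\pi_m(\bU(A))\cong K_{m+1}(A)$ naturally for $m\geq0$. Second, for an ideal $J$
the map $\bU(A)\to\bU(A/J)$ is a Serre fibration with fibre $\bU(J)$ over $1$.

Fix the Bott projection $p:S^2\to M_2(\C)$ and an isomorphism
$\cK\otimes M_2(\C)\cong\cK$. Define
$$
\beta:\bU(A)\times S^2\to\bU(A),\quad
\beta(u,z):=\big(1+(u-1)\otimes p(z)\big)\big(1+(u-1)\otimes p(\infty)\big)^{-1}.
$$
This map is natural in $A$, and equals $1$ if $u=1$ or $z=\infty$. The map
$\pi_m(\bU(A))\to\pi_{m+2}(\bU(A))$ that it induces is the product with the Bott
class $[p]-[p(\infty)]$, which is the periodicity isomorphism.

Write $\widetilde S_*$ for singular chains with complex coefficients relative to
the base point, and fix a fundamental cycle $s\in\widetilde S_2(S^2)$. Using the
Eilenberg--Zilber cross product, $c\mapsto\beta_*(c\times s)$ is a natural chain
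map of degree two on $\widetilde S_*(\bU(A))$. Define
$$
L(A)_n:=\varinjlim_k\widetilde S_{n+2k-1}(\bU(A)),
$$
with the limit taken along this map. Then $L$ is a functor and $L(0)=0$. Line
\eqref{serre} gives
$$
H_n(L(A))\cong\varinjlim_k\pi_{n+2k-1}(\bU(A))\otimes\C\cong K_n(A)_\C,
$$
which proves (i).

For (ii), note that $\bU(J)$ is a subspace of $\bU(A)$. So $L(J)$ is a
subcomplex of $L(A)$, and the quotient is the limit of the relative chain
complexes of the pair $(\bU(A),\bU(J))$. By line \eqref{serre} and the five
lemma, the relative Hurewicz maps give an isomorphism
$$
H_n(L(A)/L(J))\cong\varinjlim_k\pi_{n+2k-1}(\bU(A),\bU(J))\otimes\C .
$$
The fibration property shows that
$\pi_m(\bU(A),\bU(J))\to\pi_m(\bU(A/J))$ is bijective for $m\geq1$. By
naturality of the Hurewicz maps, $L(A)/L(J)\to L(A/J)$ is therefore a
quasi-isomorphism.
\end{proof}

\end{document}
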